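\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{How far does Martinez's conjecture fail in string theory?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinez's conjecture equates the Brown-York quasilocal energy $E$ at a black hole horizon of area $A$ with $\sqrt{A/4\pi}$. We examine it, without a slow-rotation approximation, for the general rotating dyonic black hole of heterotic string theory on a six-torus, whose metric is also that of the general black hole of ${\cal N}=8$ supergravity. We obtain $E$ as one explicit integral, and prove that the horizon metric is pointwise no larger than that of the Kerr black hole with the same mass $M$ and angular momentum $J$. This gives the sharp bounds $\sqrt{A/4\pi}\le E\le E_{\rm Kerr}(M,J)\le 2M$, where the first equality holds only for $J=0$ and the second only for the Kerr metric. At fixed $j=8\pi J/A$, the supremum of $E/\sqrt{A/4\pi}$ over all charges is $1+j^4/5+O(j^6)$ for small $j$ and $\gamma_0\sqrt j+O(1)$ for large $j$, with $\gamma_0=\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$. The conjecture therefore fails in string theory by an arbitrarily large factor.
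\end{abstract}

\maketitle

\section{Introduction}

Because the gravitational field has no local energy density, energy in general relativity is assigned to closed two-surfaces \cite{Szabados}. For a two-surface $^2B$ in a spacelike slice, the quasilocal energy (QLE) of Brown and York \cite{BY} is
\begin{equation}
E=\varepsilon-\varepsilon_0=\frac1{8\pi}\int_{^2B}(k-k_0)\,dA .\label{BY}
\end{equation}
Here $k$ is the trace of the extrinsic curvature of $^2B$ in the slice, and $k_0$ is the same quantity for an isometric copy of $^2B$ in Euclidean space. The sign is such that $k_0=-2$ for the unit sphere, and we use geometric units.

Martinez \cite{Martinez} found that the QLE at the horizon of a slowly rotating Kerr black hole is $\sqrt{A/4\pi}$, twice the irreducible mass, and suggested that this might remain true beyond his approximation. Bose and Naing \cite{Bose} confirmed the relation for the Kerr-Newman black hole. Jing and Wang \cite{JW} obtained it for the Kaluza-Klein, Cveti\v c-Youm, Einstein-Maxwell-dilaton-axion (EMDA) and Kerr-Sen black holes, and concluded that it extends to heterotic string theory. All these calculations stop at second order in the rotation parameter.

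The Kerr case has since been studied at finite spin \cite{YuLiu,Miller,DT}. Dunajski and Tod \cite{DT} showed that the conjecture fails there at fourth order, in agreement with Minkowski's inequality \cite{Minkowski}, which gives $E\ge\sqrt{A/4\pi}$ for a convex horizon. The failure is mild: it is about two percent at the largest spin for which the Kerr horizon embeds in Euclidean space \cite{Smarr}. Minkowski's inequality supplies no upper bound. Nor does the Arnowitt-Deser-Misner (ADM) mass $M$ supply one without stationarity, because any positively curved sphere is the horizon of initial data with $M$ arbitrarily close to $\sqrt{A/16\pi}$ \cite{MS}. The closest upper bound that we know for rotating string black holes is due to Cveti\v c, Gibbons and Pope \cite{CGP}. They proved that the equator of the four-charge solution has length at most $4\pi M$, as required by Gibbons' form of the hoop conjecture \cite{Gibbons}.

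The aim of this paper is to find out how large the horizon QLE can be in string theory, for all spins and all charges. We shall prove
\begin{equation}
\sqrt{\frac A{4\pi}}\le E\le\min\big\{E_{\rm Kerr}(M,J),\ M+m\big\}\le2M,\qquad m=\frac A{4\pi}\sqrt{\kappa^2+\Omega^2},\label{main}
\end{equation}
where $\kappa$ is the surface gravity and $\Omega$ the angular velocity. We shall also determine the largest violation of the conjecture at small and at large $8\pi J/A$. When the horizon cannot be embedded as a surface of revolution, the integral (\ref{BY}) is complex \cite{Miller}, and $E$ then denotes its real part.

In Sec.~II the general black hole is written in terms of two $2\times2$ matrices and its horizon QLE is calculated. The bounds (\ref{main}) are proved in Sec.~III, and the size of the violation is found in Sec.~IV. Section V returns to the four black holes of Ref.~\cite{JW}, and Sec.~VI collects the conclusions. One estimate is deferred to the Appendix.

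\section{QLE for the general rotating black hole in heterotic string theory}

For stationary fields, $ds^2=-f(dt+\omega)^2+f^{-1}ds_3^2$, the two-derivative action of the heterotic string on a six-torus reduces to three-dimensional gravity coupled to a symmetric $O(8,24)$ matrix ${\cal M}$ \cite{BMG,Sen}. We regard ${\cal M}$ as a quadratic form on $(\mathbb R^2\otimes\mathbb R^2)\oplus\mathbb R^{28}$, where the three spaces carry the Ehlers, S-duality and T-duality groups. On the plane ${\cal P}=(1,0)\otimes\mathbb R^2$ it equals $f^{-1}$ times the unimodular dilaton-axion matrix, so that $f^{-2}=\det{\cal M}|_{\cal P}$. With $x=r-m$ and $y=a\cos\theta$, the Kerr solution is
\begin{equation}
{\cal M}_K=({\cal M}_E\otimes1_2)\oplus(-1_{28}),\qquad
{\cal M}_E=\frac1{x^2+y^2-m^2}\begin{pmatrix}(x+m)^2+y^2&2my\\2my&(x-m)^2+y^2\end{pmatrix}.\label{kerrM}
\end{equation}
The general black hole is ${\cal M}={\cal U}^T{\cal M}_K\,{\cal U}$, with $ds_3^2$ unchanged. Here ${\cal U}=({\cal U}_+,{\cal U}_-)\in SO_0(2,6)\times SO_0(2,22)$ preserves the asymptotic value ${\cal M}_\infty$ and is restricted by the vanishing of the NUT charge $N$ \cite{BMG,Sen}. All our statements refer to this family, with $M>0$, $m>0$ and $0\le a\le m$.

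Up to dualities that leave the metric unchanged, this family is the solution of Chow and Comp\`ere \cite{CC1,CC2}, which also generates the general black hole of ${\cal N}=8$ supergravity \cite{CH}. They showed that for $N=0$
\begin{equation}
ds^2=-\frac{R-U}W\Big(dt+\frac{UL\,d\varphi}{a(R-U)}\Big)^2+W\Big(\frac{dx^2}R+d\theta^2+\frac{R\sin^2\theta}{R-U}d\varphi^2\Big),\label{metric}
\end{equation}
with
\begin{equation}
R=x^2-\ell^2,\qquad \ell=\sqrt{m^2-a^2},\qquad U=a^2\sin^2\theta,\qquad L=L_0+L_1x .
\end{equation}
They also showed that, for any $N$, $W^2$ is a polynomial in $x$ and $y$ which reduces to $(L+2Ny)^2$ on the circle $R=U$, that is, on $x^2+y^2=m^2$. Their coefficients are long functions of eight boosts, so we first put them in a form suited to inequalities. From here until Sec.~V we choose the unit of length so that $m=1$, unless $m$ is displayed.

Write an element of $\mathbb R^2\otimes\mathbb R^2$ as the real-linear map $\xi\mapsto\frac12(z_+\xi+\bar z_-\bar\xi)$ of the complex plane, with ${\cal M}_E$ acting on its values. The planes of $z_+$ and $z_-$ are the positive planes on which ${\cal U}_+$ and ${\cal U}_-$ act, and ${\cal P}$ is given by $z_+=z_-=z$. Equation (\ref{kerrM}) becomes
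\begin{equation}
{\cal M}_K-{\cal M}_\infty=\frac{|z_+|^2+|z_-|^2+2z_+\cdot\zeta z_-}{R-U},\qquad \zeta=x+y\epsilon,\qquad\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The image of $z\in{\cal P}$ under ${\cal U}$ has $z_\pm=V_\pm z$, where $V_\pm$ is the $2\times2$ block of ${\cal U}_\pm$ in the positive plane. As a block of a pseudo-orthogonal matrix connected to the identity, it obeys
\begin{equation}
V_\pm^TV_\pm\ge1,\qquad d_\pm\equiv\det V_\pm\ge1 .
\end{equation}
We thus find $W^2=\det{\cal H}$, where
\begin{equation}
{\cal H}=G+(R-U)1_2,\qquad G=V_+^TV_++V_-^TV_-+V_+^T\zeta V_-+V_-^T\zeta^TV_+ .\label{H}
\end{equation}

Let $Z=V_++\zeta V_-$ and $C=V_+^TV_-$, and let $\tilde V_+$ be the adjugate of $V_+$. Then
\begin{align}
G&=Z^TZ+(U-R)V_-^TV_-,\label{GZ}\\
\det Z&=d_++(x^2+y^2)d_-+x\tr(\tilde V_+V_-)+y\tr(\epsilon C).
\end{align}
On the circle $R=U$ we have $W^2=(\det Z)^2$. Hence $N=0$ precisely when $C$ is symmetric, and with a suitable orientation of $\varphi$
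\begin{equation}
L_0=d_++d_-,\qquad L_1=\tr(\tilde V_+V_-),\qquad M=\tfrac12\tr C,\qquad J=\tfrac12aL_1 .
\end{equation}
The last two relations are read off from Eq.~(\ref{metric}) at large $x$. Since $\tr C$ and $\det C$ are positive, $C$ is positive definite. The polynomial $\det G-L^2$ has degree at most two and vanishes on the circle, so it is a multiple of $U-R$. Comparing the coefficients of $x^2$ gives
\begin{equation}
\det G=L^2+\lambda(U-R),\qquad\lambda=L_1^2-4d_+d_- .\label{detG}
\end{equation}

Exchanging $V_+$ and $V_-$ amounts to $\theta\to\pi-\theta$, so we may assume $d_-\le d_+$. Let $\sigma_1\ge\sigma_2\ge1$ be the singular values of $V_+$, and let $1\le\tau_1\le\tau_2$ be those of $V_-$. The parameters satisfy
\begin{gather}
2d_-\le2\sqrt{d_+d_-}\le L_1\le\sigma_1\tau_2+\sigma_2\tau_1\le1+d_+d_-,\label{L1}\\
\sigma_1\tau_1+\sigma_2\tau_2\le2M\le1+d_+d_-,\qquad 1\le d_+d_-\le M^2 .\label{Mb}
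\end{gather}
Indeed, $L_1=d_+\tr[(V_+^TV_+)^{-1}C]$, and the matrix in brackets has positive eigenvalues with product $d_-/d_+$. This gives the lower bound on $L_1$, and hence $\lambda\ge0$. The upper bounds on $L_1$ and $2M$ follow from von Neumann's trace inequality and from $u+u'\le1+uu'$ for $u,u'\ge1$. The larger eigenvalue of $C$ is at least $\max(\sigma_1\tau_1,\sigma_2\tau_2)$, while the product of its eigenvalues is $\sigma_1\tau_1\sigma_2\tau_2=d_+d_-$. This gives both lower bounds on $M$.

\subsection{Unreferenced QLE}

The outer horizon lies at $x=\ell$, and
\begin{equation}
S\equiv\frac A{4\pi}=L_0+L_1\ell\ge2d_-(1+\ell),\qquad\kappa=\frac\ell S,\qquad\Omega=\frac aS .\label{S}
\end{equation}
Thus $m$ is the quantity defined in Eq.~(\ref{main}). On the horizon, Eqs.~(\ref{H}) and (\ref{GZ}) give ${\cal H}=Z^TZ+U(V_-^TV_--1)\ge Z^TZ$, with $\det Z=S-Ud_-$. Using Eq.~(\ref{S}) and $a^2=1-\ell^2$, we get
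\begin{equation}
W\ge S-Ud_-\ge S\Big(1-\frac{1-\ell}2\sin^2\theta\Big)\ge\frac S2 .\label{Wlow}
\end{equation}
In particular ${\cal H}$ is positive definite there. Its eigenvalues obey $(h_1+U)(h_2+U)\ge(\sqrt{h_1h_2}+U)^2$, so Eq.~(\ref{detG}) implies
\begin{equation}
W+U\le\sqrt{S^2+\lambda U}.\label{Wup}
\end{equation}

A surface of constant $t$ and $x$ has $k=-\sqrt{R/W}\,\partial_x\ln\sqrt{Wg_{\varphi\varphi}}$. By Eq.~(\ref{Wlow}) this tends to zero as $x\to\ell$. The unreferenced term $\varepsilon$ therefore vanishes at the horizon, and $E=-\varepsilon_0$ depends only on the intrinsic metric.

\subsection{Intrinsic metric and embedding}

Put $w=W/S$ and $c=\cos\theta$. The horizon metric is
\begin{equation}
ds_H^2=S\Big(w\,d\theta^2+\frac{\sin^2\theta}wd\varphi^2\Big),\qquad w^2=1-(b_0+b_1c)\sin^2\theta+\beta^2\sin^4\theta .\label{hor}
\end{equation}
To give the coefficients, write $G=G_0+cG_1$ on the horizon. Then $\beta=a^2/S$ and
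\begin{equation}
b_0=\nu-\Lambda,\qquad b_1=\frac{a^2\tr G_1}{S^2},\qquad\nu=\frac{a^2\tr G_0}{S^2},\qquad\Lambda=\frac{a^2\lambda}{S^2}.\label{b}
\end{equation}
With $b_\pm=b_0\pm b_1$ we have
\begin{equation}
b_\pm\le\frac{2a^2d_-}S\le1-\ell,\qquad|b_1|\le\nu\sqrt\Lambda,\qquad b_\pm\le\frac34+4\beta^2 .\label{bb}
\end{equation}
The first estimate is Eq.~(\ref{Wlow}) expanded at the poles. For the second, $\det(G_0+cG_1)=S^2(1+\Lambda-\Lambda c^2)$ shows that $G_0^{-1}G_1$ has eigenvalues $\pm\sqrt{\Lambda/(1+\Lambda)}$. Since $G_0>0$, it follows that $-\sqrt\Lambda\,G_0\le G_1\le\sqrt\Lambda\,G_0$, and we take the trace. The third estimate is proved in the Appendix.

Let $ds=\sqrt{Sw}\,d\theta$ be the arc length along a meridian, and $\rho=\sqrt{S/w}\,\sin\theta$ the radius of a parallel. Direct differentiation gives
\begin{equation}
p\equiv\frac{d\rho}{ds}=\frac{c\,[1-\frac12(b_0+b_1c)\sin^2\theta]-\frac14b_1\sin^4\theta}{w^3},\label{p}
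\end{equation}
and the Gaussian curvature is $K=S^{-1}dp/dc$. An embedding as a surface of revolution has height $\int\sqrt{1-p^2}\,ds$, so it exists if and only if $|p|\le1$ everywhere.

To find the sign of $K$, define
\begin{equation}
T_\pm=\frac1{2(1\mp c)}>\frac14,\qquad\mu_\pm=\frac14-\frac{b_\pm}2\ge-\frac14 .
\end{equation}
A decomposition into partial fractions gives
\begin{equation}
\Phi\equiv\frac{w^2}{\sin^4\theta}=T_+^2+2\mu_+T_++T_-^2+2\mu_-T_-+\beta^2 .
\end{equation}
Since $p=\frac14\Phi^{-3/2}d\Phi/dc$ and $dT_\pm/dc=\pm2T_\pm^2$, we obtain
\begin{equation}
p=\frac{P_+-P_-}{\Phi^{3/2}},\qquad SK=\frac2{\Phi^{5/2}}\big[\Phi(B_++B_-)-3(P_+-P_-)^2\big],\label{K}
\end{equation}
where $P_\pm=T_\pm^2(T_\pm+\mu_\pm)$ and $B_\pm=T_\pm^3(3T_\pm+2\mu_\pm)$ are positive. At the poles $c=\pm1$ one has $p=\pm1$ and $SK=4\mu_\pm$.

Consider any other point. By the symmetry of Eq.~(\ref{K}) we may assume $P_+\ge P_-$, and $K>0$ will follow from $\Phi B_+\ge3(P_+-P_-)^2$. There are two cases.

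(i) Let $\mu_+\ge0$. The function $T_-^2+2\mu_-T_-$ increases for $T_-\ge\frac14$, so Eq.~(\ref{bb}) gives
\[
T_-^2+2\mu_-T_-+\beta^2\ge\tfrac14\big(\tfrac34-b_-+4\beta^2\big)\ge0 .
\]
Hence $\Phi\ge T_+(T_++2\mu_+)$, and $\Phi B_+-3P_+^2\ge T_+^4\mu_+(2T_++\mu_+)\ge0$.

(ii) Let $\mu_+<0$, and suppose that $|p|\le1$ at the point. Then $(P_+-P_-)^{2/3}\le\Phi$, so that $(P_+-P_-)^2\le\Phi P_+^{4/3}$. On the other hand $B_+\ge3T_+^3(T_++\mu_+)\ge3P_+^{4/3}$. The required inequality again holds.

We conclude that, away from the poles, $K>0$ wherever $|p|\le1$. If both $\mu_\pm\ge0$, only case (i) occurs, and $p$ increases from $-1$ to $1$ with $c$. If one of the $\mu_\pm$ is negative, $|p|>1$ near the corresponding pole. Therefore the horizon embeds as a surface of revolution if and only if
\begin{equation}
b_0+|b_1|\le\tfrac12,\label{emb}
\end{equation}
and it is then convex. For the Kerr-Newman horizon this is Smarr's condition \cite{Smarr}.

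\subsection{Referenced QLE at the horizon}

Define $\vartheta\in[0,\pi]$ by $\cos\vartheta=p$ where $|p|\le1$, by $\vartheta=0$ where $p>1$, and by $\vartheta=\pi$ where $p<-1$. The preceding result shows that $\vartheta$ is a continuous nondecreasing function of $\theta$, running from $0$ to $\pi$, whether or not Eq.~(\ref{emb}) holds.

Where $|p|<1$, the principal curvatures of the embedding are $d\vartheta/ds$ and $\sin\vartheta/\rho$. Where $|p|>1$, both are imaginary and do not contribute to the real part of Eq.~(\ref{BY}). Thus $E=I[\vartheta]$, where for any continuous nondecreasing $\psi$ with values in $[0,\pi]$ we set
\begin{equation}
I[\psi]=\frac14\int(\sin\psi\,ds+\rho\,d\psi)=\frac14\int\Big[\sin\psi+\Big(\frac\pi2-\psi\Big)p\Big]ds .\label{I}
\end{equation}
The second form follows by an integration by parts, a device also used for the axisymmetric Minkowski inequality in Ref.~\cite{Dalphin}. Its integrand is concave in $\psi$ and is largest at $\psi=\vartheta$. We arrive at the exact result
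\begin{equation}
E=\max_\psi I[\psi]=\frac14\sqrt{\frac A{4\pi}}\int_0^\pi h(p)\sqrt w\,d\theta,\qquad
h(p)=\begin{cases}\sqrt{1-p^2}+p\arcsin p,&|p|\le1,\\[2pt] \pi|p|/2,&|p|>1,\end{cases}\label{E}
\end{equation}
with $w$ and $p$ given by Eqs.~(\ref{hor}) and (\ref{p}). All the charges enter $E/\sqrt{A/4\pi}$ through the three numbers $b_0$, $b_1$ and $\beta$.

\section{Bounds on the QLE at the horizon}

\subsection{Lower bound and the case of equality}

Taking $\psi=\theta$ in Eq.~(\ref{E}), we get
\begin{equation}
E\ge I[\theta]=\frac{\sqrt S}4\int_0^\pi\big(w^{1/2}+w^{-1/2}\big)\sin\theta\,d\theta\ge\sqrt S .\label{low}
\end{equation}
For convex horizons $E\ge\sqrt S$ is Minkowski's inequality. Equality in Eq.~(\ref{low}) requires $w\equiv1$. The coefficient of $c^4$ in $w^2$ is $\beta^2$, so this happens only for $a=0$, and then the horizon is round and $E=\sqrt S$. Since $L_1\ge2$, we conclude that Martinez's relation holds if and only if $J=0$.

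\subsection{Comparison with the Kerr black hole}

Suppose that $ds_H^2\le d\tilde s^2$, where $d\tilde s^2$ is another horizon metric written in the same coordinates $(\theta,\varphi)$. Since $\sin\vartheta\ge0$ and $d\vartheta\ge0$, the first form of Eq.~(\ref{I}) gives
\begin{equation}
E=I[\vartheta]\le\tilde I[\vartheta]\le\tilde E .\label{comp}
\end{equation}
The inequality is strict if either metric component is strictly smaller for all $0<\theta<\pi$. For positively curved metrics a monotonicity of this kind also follows from Refs.~\cite{ShiTam,SWW}. Our task is thus to bound the two components of $ds_H^2$.

From Eq.~(\ref{Wup}) and $U\le1-\ell^2$,
\begin{equation}
(W+U)^2\le(d_+-d_-)^2+L_1^2+2\ell L_0L_1+4\ell^2d_+d_- .
\end{equation}
The right side increases with $L_1$, and it factorizes when $L_1$ is replaced by its upper bound $\sigma_1\tau_2+\sigma_2\tau_1$. With $n_i=\sigma_i\tau_i\ge1$, we obtain
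\begin{equation}
(W+U)^2\le\prod_{i=1}^2(\sigma_i^2+\tau_i^2+2\ell\sigma_i\tau_i)\le\prod_{i=1}^2(1+n_i^2+2\ell n_i)\le(1+M^2+2\ell M)^2 .
\end{equation}
In the last step we used $n_1+n_2\le2M$ and the fact that $\ln(1+n^2+2\ell n)$ is increasing and concave for $n\ge1$. Therefore
\begin{equation}
W\le(M+\ell)^2+a^2\cos^2\theta,\qquad S\le(M+\ell)^2+a^2,\label{KN}
\end{equation}
where the second inequality is the first one at a pole.

The Kerr black hole with mass $M$ and angular momentum $aM^2$ has
\begin{equation}
W_K=M^2[(1+\ell)^2+a^2\cos^2\theta],\qquad S_K=2M^2(1+\ell),\qquad w_K=1-\frac{1-\ell}2\sin^2\theta .
\end{equation}
Since $M\ge1$, Eq.~(\ref{KN}) gives $W\le W_K$ and $S\le S_K$, strictly if $M>1$. Equation (\ref{Wlow}) gives $w\ge w_K$. Hence both $g_{\theta\theta}=W$ and $g_{\varphi\varphi}=S\sin^2\theta/w$ are at most their Kerr values.

These Kerr values can be written as
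\begin{equation}
g^K_{\theta\theta}=M^2[2(1+\ell)-(1-\ell^2)\sin^2\theta],\qquad g^K_{\varphi\varphi}=\frac{4M^2(1+\ell)\sin^2\theta}{2\cos^2\theta+(1+\ell)\sin^2\theta}.
\end{equation}
Both are nondecreasing in $\ell$, so at fixed mass the Kerr horizon shrinks as its spin grows. By Eqs.~(\ref{L1}) and (\ref{Mb}), $J\le\frac12a(1+M^2)\le aM^2$. We have proved the pointwise comparison
\begin{equation}
ds_H^2\le ds^2_{H,\rm Kerr}(M,J)\le4M^2(d\theta^2+\sin^2\theta\,d\varphi^2),\label{dom}
\end{equation}
and Eq.~(\ref{comp}) yields
\begin{equation}
E\le E_{\rm Kerr}(M,J)\le2M .\label{up}
\end{equation}

The first inequality in Eq.~(\ref{up}) is strict if $M>1$. If $M=1$, then $d_\pm=1$, the $V_\pm$ are equal rotations, and Eq.~(\ref{H}) gives the Kerr metric. The second inequality is strict unless $J=0$. So the Kerr metric is the unique maximizer of $E$ at given $M$ and $J$, and $E=2M$ only for the Schwarzschild metric.

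\subsection{A bound sensitive to the charges}

For strongly charged black holes Eq.~(\ref{up}) can be improved. Equation (\ref{KN}) already gives $W\le(M+1)^2$. For the other component, put $Y=S-a^2d_-=d_++\ell L_1+\ell^2d_-$. Equations (\ref{Wlow}) and (\ref{L1}) show that
\begin{equation}
W\ge Y,\qquad(1+\ell)^2d_-\le Y\le(\sigma_1+\ell\tau_1)(\sigma_2+\ell\tau_2).
\end{equation}
Using the inequality of the arithmetic and geometric means, and then $\sigma_i+\tau_i\le1+n_i$, we find
\begin{equation}
\frac S{\sqrt W}\le\sqrt Y+\frac{a^2d_-}{\sqrt Y}\le\sqrt Y+(1-\ell)\sqrt{d_-}\le\frac12\sum_{i=1}^2(\sigma_i+\tau_i)\le1+M .
\end{equation}
After $m$ is restored, this means that
\begin{equation}
ds_H^2\le(M+m)^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad E\le M+m .\label{Mm}
\end{equation}
Every Reissner-Nordstr\"om black hole saturates this bound. The proof of Eq.~(\ref{main}) is now complete.

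Equation (\ref{Mm}) also shows that every parallel and every closed meridian has length at most $2\pi(M+m)\le4\pi M$. This sharpens the hoop inequality of Ref.~\cite{CGP} and extends it from the four-charge solution to the general one.

\section{QLE at fixed area and angular momentum}

To measure the failure of the conjecture, we define
\begin{equation}
j=\frac{8\pi J}A=\frac{aL_1}S,\qquad{\cal R}(j)=\sup\frac E{\sqrt{A/4\pi}},
\end{equation}
where the supremum is over all black holes of the family with the given $j$.

\subsection{Slow rotation}

By definition $\Lambda\le j^2$. Equation (\ref{L1}) gives $d_-S\le2d_+d_-+d_-L_1\le L_1^2$, and hence $a^2d_-/S\le j^2$. Equations (\ref{b}) and (\ref{bb}) then imply
\begin{equation}
\beta\le j^2,\qquad-j^2\le b_0\le2j^2,\qquad|b_1|\le3j^3 .\label{small}
\end{equation}
All the error terms below are therefore uniform in the charges.

With $b=b_0+b_1c$, Eqs.~(\ref{hor}) and (\ref{p}) become
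\begin{equation}
w=1-\tfrac12b\sin^2\theta+O(j^4),\qquad p-c=\big[bc-\tfrac14b_1\sin^2\theta+O(j^4)\big]\sin^2\theta .
\end{equation}
We expand $h(p)$ about $p=c$. The tangent line is $\sin\theta+(\pi/2-\theta)p$, whose contribution to Eq.~(\ref{E}) is $I[\theta]$. Between $c$ and $p$ the second derivative of $h$ equals $[1+O(j^2)]/\sin\theta$, uniformly up to the poles. Thus
\begin{equation}
\frac E{\sqrt S}=1+\frac1{64}\int_{-1}^1b^2(1-c^2)^2dc+\frac18\int_{-1}^1\frac{(p-c)^2}{1-c^2}dc+O(j^6).
\end{equation}
The terms in $b_0b_1$ are odd in $c$, and those in $b_1^2$ are $O(j^6)$. The two integrals contribute $b_0^2/60$ and $b_0^2/30$, so that
\begin{equation}
E=\sqrt{\frac A{4\pi}}\Big[1+\frac{b_0^2}{20}+O(j^6)\Big].\label{slow}
\end{equation}
There is no term of second order in the rotation, for any charges. This explains the results of Refs.~\cite{Martinez,JW}.

The Kerr black hole has $b_0=2j^2/(1+j^2)$, which saturates Eq.~(\ref{small}) to leading order. Hence
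\begin{equation}
{\cal R}(j)=1+\frac{j^4}5+O(j^6).\label{Rsmall}
\end{equation}
For Kerr, Eq.~(\ref{slow}) reads $E-\sqrt{A/4\pi}=\frac1{40}M(J/M^2)^4+\cdots$, in agreement with the series of Ref.~\cite{DT}.

\subsection{Arbitrary rotation}

Equations (\ref{Wlow}) and (\ref{Wup}) give
\begin{equation}
\tfrac12\le w\le\sqrt{1+j^2\sin^2\theta}.\label{wj}
\end{equation}
So $\rho\le\sqrt{2S}$ and $\sqrt w\le1+\sqrt{j\sin\theta}$. The first form of Eq.~(\ref{I}) then yields
\begin{equation}
\frac E{\sqrt S}\le\gamma_0\sqrt j+\frac\pi4(1+\sqrt2),\qquad\gamma_0=\frac14\int_0^\pi\sqrt{\sin\theta}\,d\theta=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\approx0.599 .\label{upj}
\end{equation}

To show that $\gamma_0$ cannot be lowered, take
\begin{equation}
V_+=\diag(q,1),\qquad V_-=\diag(1,q),\qquad q>1 .\label{ex}
\end{equation}
Then $M=q$, $L_0=2q$, $L_1=1+q^2$, $\lambda=(q^2-1)^2$, $b_1=0$ and $\tr G_0=2(1+q^2+2q\ell)$. Also
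\begin{equation}
W^2=[(x+q)^2+y^2]^2-(q^2-1)^2y^2,
\end{equation}
which is positive for all $x\ge0$ and $|y|\le1$. This is the metric of the dyonic Kaluza-Klein black hole with equal charges \cite{KK}. We shall see in Sec.~V that it also belongs to the Cveti\v c-Youm family.

For this black hole $j=a/[\ell+2q/(1+q^2)]$. Any given $j>0$ is therefore attained, for all large $q$, at some $0<\ell<1$. As $q\to\infty$ at fixed $j$, we have $\ell\to(1+j^2)^{-1/2}$, $\beta\to0$, $\nu\to0$ and $\Lambda\to j^2$. Thus $w^2\to1+j^2\sin^2\theta$, which is the horizon shape of the slowly rotating extremal solutions \cite{CC1}. Since $b_0<0$ for large $q$, these horizons are convex and their QLE is real. Choosing $\psi=\pi/2$ in Eq.~(\ref{E}) gives $E\ge\frac14\int ds$, and so ${\cal R}(j)\ge\frac14\int_0^\pi(1+j^2\sin^2\theta)^{1/4}d\theta$. Together with Eq.~(\ref{upj}), this proves that
\begin{equation}
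\gamma_0\sqrt j<{\cal R}(j)<\gamma_0\sqrt j+1.9\qquad\text{for all }j>0 .\label{Rlarge}
\end{equation}

A simple sequence is obtained with $\ell=1/q$ and $q^2>5$. Then $S=3q+1/q$ and $W^2\ge(q^2-5)(q^2+1)a^2\sin^2\theta$ on the horizon, and
\begin{equation}
\gamma_0\big[(q^2-5)(q^2+1)a^2\big]^{1/4}\le E\le\gamma_0\sqrt{a(1+q^2)}+1.9\sqrt S .
\end{equation}
These black holes are nonextremal and have convex horizons. As $q\to\infty$ they satisfy
\begin{equation}
\frac EM\to\gamma_0,\qquad\frac1M\sqrt{\frac A{4\pi}}\to0 .\label{seq}
\end{equation}

Such behavior needs $j>1$. For $j\le1$, Eq.~(\ref{wj}) shows that the horizon metric is bounded by that of a round sphere of radius $\sqrt{2S}$, and Eq.~(\ref{comp}) gives $E\le\sqrt2\sqrt{A/4\pi}$. The product of the outer and inner horizon areas is $64\pi^2(J^2+\Delta)$, where $\Delta$ is the quartic invariant of the charges \cite{CC2}. Since the outer area is the larger one, every black hole with $\Delta\ge0$ has $j\le1$.

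\section{QLE for the Cveti\v c-Youm, Kaluza-Klein, EMDA and Kerr-Sen black holes}

We now restore $m$ and write $r=x+m$ and $r_+=m+\ell$. The Cveti\v c-Youm black hole \cite{CY} with boosts $\delta_i$ corresponds to
\begin{equation}
V_\pm=\diag\big(\cosh(\delta_1\pm\delta_2),\ \cosh(\delta_3\pm\delta_4)\big).
\end{equation}
Let $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$ and $q_i=\cosh2\delta_i$. Equation (\ref{H}) gives ${\cal H}_{11}=(r+2ms_1^2)(r+2ms_2^2)+a^2\cos^2\theta$, and our formulas reproduce the known values $M=\frac14m\sum q_i$ and $J=ma(\prod c_i-\prod s_i)$. We find $b_1=0$ and
\begin{align}
S&=2m\Big[(m+\ell)\prod c_i+(m-\ell)\prod s_i\Big],\\
b_0&=\frac{a^2}{S^2}\Big[m^2(2+q_1q_2+q_3q_4)+m\ell\sum q_i-4m^2(s_1s_2c_3c_4-c_1c_2s_3s_4)^2\Big].
\end{align}
The choice $\delta_1=\delta_2=\delta_3=-\delta_4$ gives Eq.~(\ref{ex}). The unbounded violation thus occurs within a family treated in Ref.~\cite{JW}.

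The electric Kaluza-Klein black hole has one boost, with velocity $v=\tanh\delta_1$. Here $b_0=(2-v^2)a^2/(2mr_+)$. The horizon is embeddable if and only if $(2-v^2)a^2\le mr_+$, and
\begin{equation}
E=\sqrt{\frac A{4\pi}}\Big[1+\frac{(2-v^2)^2a^4}{320\,m^4}+O\Big(\frac{a^6}{m^6}\Big)\Big].
\end{equation}

The Kerr-Sen black hole \cite{KerrSen} has $\delta_1=\delta_2=\alpha/2$ and $\delta_3=\delta_4=0$. The EMDA metric of Ref.~\cite{JW} is the same metric, with $D=-m\sinh^2(\alpha/2)$. Now $M=m\cosh^2(\alpha/2)$, $S=2Mr_+$ and $W=S-U$ on the horizon, so that $b_0=a^2/(Mr_+)$. The horizon is embeddable if and only if $2a^2\le Mr_+$, and
\begin{equation}
E=\sqrt{\frac A{4\pi}}\Big[1+\frac{a^4}{80\,m^2M^2}+O\Big(\frac{a^6}{m^6}\Big)\Big].
\end{equation}

For this black hole $S-a^2\ge(M/m)r_+^2$, so both $W$ and $S^2/W$ are at most $4mM$ on the horizon. Equation (\ref{comp}) gives $E\le2\sqrt{mM}$ at every spin, which is less than $M$ when $\cosh(\alpha/2)>2$. The QLE tends to $M$ at spatial infinity \cite{JW}. Hence it cannot be a decreasing function of the radius for these charges, contrary to the monotonicity stated in Ref.~\cite{JW}.

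\section{Discussion and Conclusion}

We have calculated the horizon QLE of the general rotating black hole of heterotic string theory on a six-torus, at arbitrary spin, and obtained the following properties. a) The QLE is given by Eq.~(\ref{E}). The horizon embeds as a surface of revolution exactly when Eq.~(\ref{emb}) holds, and it is then convex. b) Martinez's relation holds only for $J=0$. For slow rotation its relative error is at most $j^4/5+O(j^6)$, whatever the charges [Eq.~(\ref{Rsmall})]. c) For large $j$ the largest ratio $E/\sqrt{A/4\pi}$ grows like $\gamma_0\sqrt j$, so no multiple of the irreducible mass bounds the QLE [Eqs.~(\ref{Rlarge}) and (\ref{seq})]. d) The ADM mass does bound it. The horizon metric is pointwise no larger than the Kerr one with the same $M$ and $J$, and $E\le\min\{E_{\rm Kerr}(M,J),M+m\}$ [Eqs.~(\ref{dom}), (\ref{up}) and (\ref{Mm})].

When Eq.~(\ref{emb}) fails, the statements about $E$ concern the real part of the Brown-York integral. They do not concern the hyperbolic prescription of Ref.~\cite{DT}, which exceeds $2M$ near the extremal Kerr solution. The metric inequalities (\ref{dom}) and (\ref{Mm}) are independent of any such choice. Our proofs use the hidden symmetry of the two-derivative theory, and we leave open whether $E\le2M$ holds for stationary black holes with an arbitrary dilaton coupling.

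\appendix
\section{Proof of the third estimate in Eq.~(\ref{bb})}

We set $m=1$. Suppose that $b_+$ or $b_-$ exceeds $\frac34+4\beta^2$. The first estimate in Eq.~(\ref{bb}), together with Eq.~(\ref{S}), then gives
\begin{equation}
\ell<\tfrac14,\qquad4\beta^2<\tfrac14,\qquad\tfrac38S<d_-\le\tfrac12S .
\end{equation}
We have $\tr V_\pm^TV_\pm\le1+d_\pm^2$, $2M\le1+d_+d_-$ and $d_++\ell d_-\le S-d_-$. Also $2(1+\ell)\le4a^2$, because $\ell<\frac12$. Therefore
\begin{align}
\tr G_0&=\tr V_+^TV_++\tr V_-^TV_-+4M\ell\le(d_++\ell d_-)^2+d_-^2+2(1+\ell)\nonumber\\
&\le(S-d_-)^2+d_-^2+4a^2\le\tfrac{17}{32}S^2+4a^2 .
\end{align}
Thus $\nu\le\frac{17}{32}+4\beta^2<\frac{25}{32}$. The second estimate in Eq.~(\ref{bb}) now yields
\begin{equation}
b_\pm\le\nu-\Lambda+\nu\sqrt\Lambda\le\nu+\frac{\nu^2}4<\frac{17}{32}+\frac{625}{4096}+4\beta^2<\frac34+4\beta^2,
\end{equation}
which contradicts the assumption.

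\end{document}
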